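# Nearest-neighbor and Voronoi statistics of the Fermi-sphere point process: laws uniform in the dimension and a Tracy–Widom crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the conditional nearest-neighbor functions $G_V$ and $G_P$ of the Fermi-sphere point process for all radii and all dimensions $d\ge2$ at once. We prove that both follow the same linear law, with an error bound whose constant does not depend on $d$. As $d\to\infty$ they converge, uniformly in the radius, to explicit limiting forms. These pass from Poisson to linear behavior at $k_Fr\sim d^{3/2}$ through a Laplace transform of the logarithmic derivative of the Tracy–Widom distribution. We also express $G_V-G_P$ through a single Painlevé transcendent and prove that it decreases strictly to zero. Finally, we show that a Voronoi cell has $n$ facets with probability $\exp[-\Theta(n^{1+1/d})]$ and that cells with many facets do not become round.

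## I. INTRODUCTION

Determinantal point processes describe noninteracting fermions and the eigenvalues of many random matrix ensembles. Their correlation functions are explicit. Statistics that require a whole region to be empty involve all of these functions at once and are much harder to control. The basic example in $\mathbb R^d$ is the Fermi-sphere point process [1,2], the ground state of free spinless fermions with density $\rho$ and Fermi wavenumber $k_F$.

Scardicchio, Zachary and Torquato [1] studied the functions $G_V(r)$ and $G_P(r)$. These give the relative density at the surface of an empty ball of radius $r$, centered at an arbitrary location or on a particle, respectively. From numerical results for $d\le4$ they conjectured that both are asymptotically linear with a common slope, and that $G_V-G_P$ decreases monotonically to zero for $d\ge2$. They also proposed limiting forms as $d\to\infty$ and tabulated the probability $p_n$ that a planar Voronoi cell has $n\le10$ sides.

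Gouraud, Le Doussal and Schehr [3] later factorized the hole probability into Bessel determinants. By summing the large-deviation forms of the factors at fixed $d$, they found its leading behavior $\exp(-\kappa_dz^{d+1})$, where $z=k_Fr$ and $\kappa_d=2/[(d+1)(d+1)!]$. This predicts $G_V\sim X$, with

$$X=a_dz,\qquad a_d=\frac{2^{d+1}\Gamma(1+d/2)^2}{d\,(d+1)!}\underset{d\to\infty}{\sim}\sqrt{2\pi}\,d^{-3/2}.\tag{1}$$

Their analysis has been extended to finite temperature, again at fixed $d$ [4]. In the opposite regime, Baccelli and O'Reilly [5] showed that determinantal repulsion becomes weak as $d\to\infty$ on the scale $r\propto\sqrt d$. None of these works says where Poisson behavior ends and the linear law begins, or what happens in between.

Here we settle this question. First, there is an absolute constant $C$ such that, for all $d\ge2$ and $r>0$,

$$|G_V-X|+|G_P-X|\le C(1+X)^{-1/3}.\tag{2}$$

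Second, let $F_{\rm TW}$ be the GUE Tracy–Widom distribution, put $\mathcal R=F_{\rm TW}'/F_{\rm TW}$, and define

$$\mathcal G(X)=2\sqrt\pi\,t^{3/2}e^{-t^3/12}\int_{-\infty}^{\infty}e^{ts}\,\mathcal R(s)\,ds,\qquad t=(\pi/X^2)^{1/3}.\tag{3}$$

Then $\mathcal G(0^+)=1$, $\mathcal G(X)-X\to0$ as $X\to\infty$, and, as $d\to\infty$,

$$\sup_{r>0}\big|G_V-\mathcal G(X)\big|\to0,\qquad \sup_{r>0}\big|G_P-\mathcal G(X)+e^{-z^2/d}\big|\to0.\tag{4}$$

Third, we obtain an exact formula for $G_V-G_P$ and prove its conjectured monotonicity. Fourth, for each $d\ge2$ there are $c,C>0$ such that the probability of a cell with $n$ facets satisfies

$$e^{-Cn^{1+1/d}}\le p_n\le e^{-cn^{1+1/d}}\qquad(n\text{ large}).\tag{5}$$

Section II reduces the nearest-neighbor functions to Bessel determinants, and Section III bounds these uniformly in their order. Section IV derives the first three results. Section V treats Voronoi cells, and Section VI contains concluding remarks.

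## II. FORMALISM OF THE FERMI-SPHERE POINT PROCESS

### A. Definitions

Call $f\in L^2(\mathbb R^d)$ band-limited if its Fourier transform is supported in $|\mathbf k|\le k_F$. Let $\mathcal H$ be the projection onto such functions, $H$ its kernel, and $H_{\mathbf y}=H(\cdot,\mathbf y)$. The Fermi-sphere process is the determinantal process with kernel $H$. Given a particle at the origin, the other particles are determinantal with projection $\mathcal H-|e\rangle\langle e|$, where $e=H_{\mathbf 0}/\sqrt\rho$ [6].

Let $E_V(r)$ and $E_P(r)$ be the probabilities that the ball $B$ of radius $r$ about the origin is empty in these two processes. Its volume $v(r)$ satisfies $\rho v(r)=b_dz^d$, with $b_d=2^{-d}\Gamma(1+d/2)^{-2}$. Writing $\theta=z\,d/dz$, we have

$$G_{V,P}=-\frac{\theta\ln E_{V,P}}{d\,b_dz^d},\qquad \tilde G=G_V-G_P .\tag{6}$$

### B. Exact results

Let $M=\mathcal H\chi_B\mathcal H$. Then $\|M\|<1$, $E_V=\det(1-M)$ and $E_P=E_V\langle e,f\rangle$, where $f=(1-M)^{-1}e$ [1]. Differentiating in $r$ gives, for any $\mathbf y\in\partial B$,

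$$G_V=\rho^{-1}\langle H_{\mathbf y},(1-M)^{-1}H_{\mathbf y}\rangle,\qquad \tilde G=\frac{f(\mathbf y)^2}{\rho\langle e,f\rangle}.\tag{7}$$

Balls tangent internally at $\mathbf y$ are nested, and $(1-M)^{-1}$ increases with $B$. Hence *$G_V$ is nondecreasing*, with $G_V(0)=1$.

Moreover, *$\tilde G>0$ in every dimension $d\ge1$*. We use the classical argument that locates the zeros of orthogonal polynomials. For band-limited $h$,

$$\int_{|\mathbf x|>r}fh\,d\mathbf x=\langle e,h\rangle=h(\mathbf 0)/\sqrt\rho .$$

Suppose the real radial function $f$ vanished on $\partial B$. By the Paley–Wiener theorem, $h=|\mathbf x|^2f/(|\mathbf x|^2-r^2)$ would be band-limited. The left side would then be positive and the right side zero.

Next, for $\nu>-1$, let $F_\nu(z)=\det(1-K_\nu)$ on $L^2(0,z)$, where

$$K_\nu(x,y)=\sqrt{xy}\int_0^1kJ_\nu(kx)J_\nu(ky)\,dk ,$$

and put $S_\nu=-\theta\ln F_\nu$. Expansion in spherical harmonics gives $E_V=\prod_\nu F_\nu^{m(\nu)}$ [3]. Here $\nu=\ell+d/2-1$, and $m(\nu)$ is the number of harmonics of degree $\ell$:

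$$m(\nu)=\bar m(\nu)\prod_{j}\Big(1-\frac{j^2}{\nu^2}\Big),\qquad \bar m(\nu)=\frac{2\nu^{d-2}}{(d-2)!}.\tag{8}$$

The product is over $j\in d/2+\mathbb Z$ with $0<j\le d/2-2$. We may let $\nu$ run over all nonnegative elements of $d/2+\mathbb Z$, counting $\nu=0$ with weight $\frac12$, because (8) vanishes at the added points.

Conditioning on a particle at the origin affects only the sector $\ell=0$. The Bessel recurrences give

$$K_{\nu-1}(x,y)-K_{\nu+1}(x,y)=2\nu(xy)^{-1/2}J_\nu(x)J_\nu(y).$$

For $\nu=d/2$ the right side is the radial part of $|e\rangle\langle e|$. Thus $E_P/E_V=F_{d/2+1}/F_{d/2-1}$, also for $d=1$. We conclude that

$$\frac{G_V}{X}=\frac{(d+1)!}{2z^{d+1}}\sum_\nu m(\nu)S_\nu,\qquad \tilde G=\frac{S_{d/2-1}-S_{d/2+1}}{d\,b_dz^d}.\tag{9}$$

## III. PROPERTIES OF THE BESSEL DETERMINANTS

### A. Known results

The function $F_\nu(z)$ is positive and jointly real analytic for $\nu>-1$, $z>0$. Tracy and Widom [7] showed that

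$$S_\nu(z)=\int_0^z y\,q_\nu(y)^2dy,$$

where $q=q_\nu$ solves the following equation, which is equivalent to a case of Painlevé V:

$$(1-q^2)\theta^2q+q(\theta q)^2=\nu^2q-z^2q(1-q^2)^2,\qquad q\underset{z\to0}{\sim}\frac{(z/2)^\nu}{\Gamma(\nu+1)}.\tag{10}$$

For $\nu>0$ the substitution $q=\sin u$ gives [7]

$$\theta^2u=\nu^2\tan u\sec^2u-z^2\sin u\cos u,\tag{11}$$

$$2S_\nu=(\theta u)^2+z^2\sin^2u-\nu^2\tan^2u.\tag{12}$$

Integrating (11) shows that $\theta u\sim\nu u$ as $z\to0$. The boundary condition determines the solution for $\nu>0$. Indeed, the difference of two solutions is $o(z^\nu)$ and solves $\theta^2\delta=[\nu^2+O(z^2+z^{2\nu})]\delta$, whose nonzero solutions behave like $z^{\pm\nu}$.

We also need $F_0=e^{-z^2/4}$ and $F_2=e^{-z^2/4}(I_0^2-I_1^2)$ [8], and the hard-to-soft edge limit [9]

$$F_\nu\big(\nu-s(\nu/2)^{1/3}\big)\to F_{\rm TW}(s)\qquad(\nu\to\infty).$$

Introduce the variables

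$$w=2^{1/3}z^{2/3},\qquad s=w\ln(\nu/z).$$

The function $\ln F_\nu$ is concave in $\ln z$, since $\theta S_\nu=z^2q^2$. The limit may therefore be differentiated, and

$$S_\nu(z)/w\to\mathcal R(s)\qquad(z\to\infty),\tag{13}$$

uniformly for bounded $s$. Finally, $\mathcal R(s)\sim\int_s^\infty{\rm Ai}^2$ as $s\to+\infty$ [10].

### B. A recursion in the order

We claim that, for all $\nu>0$,

$$(1-q_\nu^2)(S_{\nu-1}-S_{\nu+1})=2\nu q_\nu^2 .\tag{14}$$

The relations behind this identity are known for integer $\nu$ as the discrete Painlevé II equation [11]. We derive them for real $\nu$.

Take $\nu>1$ and $z$ small, and consider the system

$$\theta q=z(1-q^2)p-\nu q,\qquad \theta p=(\nu-1)p-z(1-p^2)q.\tag{15}$$

Eliminating $p$ gives the differential equation in (10). Eliminating $q$ gives the same equation with $\nu-1$ in place of $\nu$. Conversely, if $q=q_\nu$ and $p$ is defined by the first equation, then the second holds. This $p$ behaves like $(z/2)^{\nu-1}/\Gamma(\nu)$, so $p=q_{\nu-1}$ by uniqueness.

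From (15), $\theta(zpq)=z^2(p^2-q^2)$, so $S_{\nu-1}-S_\nu=zq_{\nu-1}q_\nu$. The first equation at order $\nu$ and the second at order $\nu+1$ give

$$z(1-q_\nu^2)(q_{\nu-1}+q_{\nu+1})=2\nu q_\nu .$$

Together these prove (14) for $\nu>1$ and small $z$. Since $q_\nu^2=\theta S_\nu/z^2$, analytic continuation extends it to all $\nu>0$ and $z>0$.

Equation (14) excludes $q_\nu^2=1$. If $2\nu$ is a positive integer, the positivity of $\tilde G$ in dimension $2\nu$, with (9) and (14), also excludes $q_\nu=0$. Therefore

$$0<u<\pi/2\qquad\text{for all }z>0,\quad \nu=\tfrac12,1,\tfrac32,\dots\tag{16}$$

### C. Bounds uniform in the order

The main estimate is the following. For $\nu=\frac12,1,\frac32,\dots$ and all $z>0$,

$$0\le 2S_\nu(z)-(z-\nu)_+^2\le\nu^{2/3}\exp\big(-\tfrac43s_+^{3/2}\big).\tag{17}$$

For $\nu=0$ the middle expression vanishes.

To prove (17), set $\mu=z\cos u-\nu\sec u$ and $D=2S_\nu-(z-\nu)^2$. Equations (11) and (12) give

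$$D=(\theta u)^2-\mu^2,\qquad \theta D=-2z\mu\cos u,$$

$$\theta^2u=-\mu(z\cos u+\nu\sec u)\tan u,\qquad \theta\mu=z\cos u-(z+\nu\sec^2u)\sin u\;\theta u .$$

Note that $\mu<0$ for $z\le\nu$.

*(i) We have $\theta u>0$.* At a first zero of $\theta u$ we would have $\theta^2u\le0$, hence $\mu\ge0$. But $\mu$ strictly increases wherever $\theta u\le0$. From that point on, $u$ would be strictly concave and decreasing in $\ln z$. It would reach zero, contradicting (16).

*(ii) We have $D\ge0$ for $z\ge\nu$.* Since $D(\nu)>0$, consider a maximal interval to the right of $\nu$ on which $D<0$. There $\mu\ne0$, and in fact $\mu>0$, because $D$ starts by decreasing. So $D$ keeps decreasing, the interval is unbounded, and $\mu$ eventually stays away from zero. As $u$ increases and $z\cos u+\nu\sec u\ge2\sqrt{z\nu}$, we get $\theta^2u\to-\infty$. This contradicts (i).

*(iii) We have $D\le\nu^{2/3}$ for $z\ge\nu$.* Every $z_0\ge\nu$ has $D(z_0)\le D(z_1)$ for some $z_1$ with $\mu(z_1)=0$ and $\theta\mu(z_1)\ge0$. If $\mu(z_0)\ge0$, take $z_1=\sup\{z\le z_0:\mu(z)<0\}$. If $\mu(z_0)<0$, take the next zero of $\mu$. Such a zero exists, since otherwise $D$ increases and $\theta u\ge\sqrt D$ makes $u$ unbounded.

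Write $u_1=u(z_1)$ and $D_1=D(z_1)$. At $z_1$ we have $\cos^2u_1=\nu/z_1$ and $\theta u=\sqrt{D_1}$. The condition $\theta\mu\ge0$ thus reads

$$\sqrt{D_1}\le\tfrac12\cot u_1 .$$

For a second bound, put $\Delta=2S_\nu-(z_1-\nu)^2$ on $(0,z_1]$. There $z^2\sin^2u-\nu^2\tan^2u\le(z_1-\nu)^2$, so (12) gives $(\theta u)^2\ge\Delta$. Also $\theta\Delta\le2z_1^2u^2$. Hence $\theta(\Delta_+^{3/2})\le z_1^2\,\theta(u^3)$, and integration yields

$$\sqrt{D_1}\le z_1^{2/3}u_1 .$$

If $u_1\le\pi/4$, then $z_1\le2\nu$, and the product of the two bounds gives $D_1\le\frac12(2\nu)^{2/3}$. Otherwise the first bound gives $D_1\le\frac14$. In both cases $D_1\le\nu^{2/3}$.

*(iv) The range $z<\nu$.* Dividing (12) by $\tan^2u$ gives

$$(\theta\ln q)^2=\nu^2-z^2(1-q^2)+2S_\nu(1-q^2)/q^2\ \ge\ \nu^2-z^2.\tag{18}$$

The last expression decreases with $z$. For $y\le z$ we therefore have $q(y\nu/z)\ge e^\eta q(y)$, where

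$$\eta=\int_z^\nu\frac{\sqrt{\nu^2-y^2}}{y}\,dy=\int_z^\nu{\rm arccosh}\frac yz\,dy\ \ge\ \frac23s^{3/2}.$$

The inequality uses ${\rm arccosh}\,y\ge\sqrt{2\ln y}$. It follows that $S_\nu(z)\le e^{-2\eta}S_\nu(\nu)$, while $2S_\nu(\nu)\le\nu^{2/3}$ by (iii). This completes the proof of (17).

## IV. NEAREST-NEIGHBOR FUNCTIONS FOR $d\ge2$

### A. The difference between $G_V$ and $G_P$

Equations (9) and (14) give the exact result

$$G_V-G_P=\frac{1}{b_dz^d}\,\frac{q_{d/2}(z)^2}{1-q_{d/2}(z)^2}.\tag{19}$$

In every dimension, this difference is thus governed by the single equation (10). We show that it *decreases strictly from 1 to 0*. The initial value follows from the boundary condition in (10).

For $d=2$, the formulas for $F_0$ and $F_2$ give $\tilde G=(2I_1/z)^2/(I_0^2-I_1^2)$. Numerator and denominator are power series in $z^2$ with positive coefficients. The ratio of their $k$th coefficients is $2(2k+1)/[(k+1)(k+2)]$, which is nonincreasing and not constant. The quotient therefore decreases strictly.

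For $d\ge3$, put $\nu=d/2$, $T=\tan^2u$ and $W=\nu\sin u\cos u-\theta u$. Then $\theta\ln\tilde G=-2W/(\sin u\cos u)$, so we need $W>0$. Equation (11) gives

$$\theta W+\nu W\cos2u=N\sin u\cos u,$$

$$N=z^2-\nu^2\Phi(T),\qquad \Phi(T)=\frac{T(4+3T+T^2)}{1+T},$$

and a direct computation gives

$$\frac{T\Phi'}{\Phi}=1-\frac{T(1-2T-T^2)}{(1+T)(4+3T+T^2)}\ge\frac78 .$$

Near $z=0$ we have $N>0$, since $T=O(z^d)$. As $W(0)=0$, this implies $W>0$ near zero. At a first zero of $W$ we would have $N\le0$. Wherever $W\le0$ we have $\theta\ln T\ge d$, and hence $\theta\ln(\Phi/z^2)\ge\frac78d-2>0$. So $N$ and $W$ would both become negative and stay negative, forcing $T\ge cz^d$ for large $z$. This is impossible, because (14) and $q_{\nu-1}^2\le1$ give $dT\le S_{\nu-1}\le z^2/2$.

Finally, for any $d\ge2$ and $z\ge d+1$, (17) gives $S_{d/2-1}-S_{d/2+1}\le2z$. Thus

$$\tilde G\le \frac{(d+1)!\,X}{z^d}\le \frac CX\qquad(z\ge d+1),\tag{20}$$

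with $C$ absolute. In particular $\tilde G\to0$.

### B. The linear law

All constants in this subsection are absolute. Put $t_d=d/w$, so that $t_d^3=d^3/(2z^2)$. By (1), $X$ is comparable to $t_d^{-3/2}$, uniformly in $d$. Assume $X\ge1$, so that $t_d\le C$ and $z\ge cd^{3/2}$. Split the sum in (9) as $\Sigma_1+\Sigma_2$, where

$$\Sigma_1=\tfrac12\sum_\nu m(\nu)(z-\nu)_+^2 .$$

The function $\varphi(\nu)=\nu^{d-2}(z-\nu)_+^2$ satisfies

$$\int_0^\infty\varphi\,d\nu=\frac{2z^{d+1}}{(d+1)d(d-1)},\qquad\int_0^\infty|\varphi''|\,d\nu\le\frac{8z^{d-1}}{d-1}.$$

The sum over $\nu$ is a trapezoidal or midpoint rule, with error at most $\frac18\int|\varphi''|$. The relative error is therefore $O(d^2/z^2)$.

By (8), $m=\bar m$ for $d\le4$, and $1-d^3/(24\nu^2)\le m/\bar m\le1$ in general. Applying the same quadrature estimate to $\varphi/\nu^2$ for $d\ge5$ shows that replacing $m$ by $\bar m$ causes a relative error $O(d^3/z^2)$. Hence

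$$\Sigma_1=\frac{2z^{d+1}}{(d+1)!}\,\big[1+O(t_d^3)\big].$$

By (17), $0\le\Sigma_2\le\sum_\nu h(\nu)/(d-2)!$, where $h=\nu^{d-4/3}\exp(-\frac43s_+^{3/2})$. Since $\ln h$ is concave in $s$, the sum is at most $\max h+\int h\,d\nu$. Using $\nu=ze^{s/w}$ and $t_d\le C$, we find $\max h\le Cz^{d-4/3}$ and

$$\int_0^\infty h\,d\nu=\frac{z^{d-1/3}}{w}\int_{-\infty}^\infty e^{(d-1/3)s/w-\frac43s_+^{3/2}}ds\le\frac{Cz^{d-1/3}}{d}.$$

So $\Sigma_2$ contributes $O(d^2z^{-4/3})=O(t_d^2)$ to $G_V/X$, and

$$G_V=X\big[1+O(t_d^2)\big]=X+O(X^{-1/3}).$$

For $X\le1$, monotonicity shows that $G_V$ is bounded. Together with $\tilde G\le1$ and (20), this proves (2).

At fixed $d$, integration gives

$$\ln E_V=-\kappa_dz^{d+1}+O(z^{d-1/3}),\tag{21}$$

which confirms the amplitude of Ref. [3].

### C. Comparison across dimensions

Now fix $X>0$ and let $d\to\infty$. By (1), $t_d\to t=(\pi/X^2)^{1/3}$. Equation (9) can be written as

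$$\frac{G_V}X=\frac{(d+1)d(d-1)}{z^2}\sum_\nu\frac w\nu\;e^{(d-1)s/w}\;\frac{m(\nu)}{\bar m(\nu)}\;\frac{S_\nu}{w}.$$

The prefactor tends to $2t^3$. Since $\nu\ge d/2-1$ in every nonzero term, $w/\nu$ is bounded, and it is asymptotically the spacing between successive values of $s$. For bounded $s$ this spacing tends to zero, $S_\nu/w\to\mathcal R(s)$ by (13), and (8) gives

$$\ln(m/\bar m)=-\frac{d^3}{24\nu^2}\,[1+o(1)]\to-\frac{t^3}{12}.$$

For all $s$ we have $m/\bar m\le1$, and (17) gives

$$S_\nu/w\le\tfrac14(-s)_+^2+\exp\big(\tfrac{2s}{3w}-\tfrac43s_+^{3/2}\big).\tag{22}$$

Dominated convergence therefore applies to the Riemann sum, and

$$G_V\to2Xt^3e^{-t^3/12}\int e^{ts}\mathcal R(s)\,ds=\mathcal G(X).$$

To identify $\mathcal G(0^+)$, put $\mathcal R_0(s)=\int_s^\infty{\rm Ai}^2$. The standard integral $\int e^{ts}{\rm Ai}(s)^2ds=e^{t^3/12}/(2\sqrt{\pi t})$ shows that

$$\mathcal G(X)=\frac{\int e^{ts}\mathcal R(s)\,ds}{\int e^{ts}\mathcal R_0(s)\,ds}.$$

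By (22), $\mathcal R$ grows at most quadratically as $s\to-\infty$. As $t\to\infty$, any half-line $s\le s_0$ thus contributes $O(e^{ts_0})$ to either integral, which is negligible against the denominator. Since $\mathcal R/\mathcal R_0\to1$ at $+\infty$, we get $\mathcal G(0^+)=1=G_V(0)$.

Monotone functions that converge pointwise to a continuous limit converge uniformly on compact intervals. So $G_V\to\mathcal G$ uniformly for $X\in[0,X_0]$. The bound (2) passes to the limit, so $|G_V-\mathcal G|\le2CX_0^{-1/3}$ for $X\ge X_0$. This proves the first statement in (4), and also that $\mathcal G(X)-X\to0$.

For the second statement, take $\nu=d/2$ and $z\le y\sqrt d$ with $y$ fixed. By (19) and $\tilde G\le1$, we have $q^2\le b_dz^d\to0$. By (18), $\theta\ln q\ge\nu/2$, which gives $S_\nu\le z^2q^2/\nu$. The equality in (18) now yields

$$\theta\ln q=\nu-[1+o(1)]\,z^2/d,$$

uniformly on this range. Integrating from $z=0$ and using (19), we obtain $\tilde G=e^{-z^2/d}+o(1)$. Since $\tilde G$ is positive and decreasing, the convergence is uniform for all $z>0$. This completes the proof of (4).

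At unit density, $k_F\sim\sqrt{2\pi d/e}$, and (4) describes three regimes for $G_P$:

| Radius | Limiting form of $G_P$ |
|---|---|
| $r$ of order 1 | $1-\exp(-2\pi r^2/e)$ |
| $1\ll r\ll d$ | $1$ (Poisson) |
| $r$ of order $d$ and beyond | $\mathcal G(X)$, with $X\sim2\pi r/(\sqrt e\,d)$ |

Since $-\ln E_P=\int G_P\,dv$, the mean nearest-neighbor distance $\lambda$ is asymptotic to the radius of the ball of unit volume, $\sqrt{d/(2\pi e)}$. This lies in the Poisson regime. Hence $G_P\to1$ at every fixed $r/\lambda>0$, including $r<\lambda$. The step function proposed in Refs. [1,2] is therefore not the pointwise limit of $G_P$.

## V. VORONOI STATISTICS

In this section $d\ge2$ is fixed, constants may depend on $d$, and $k_F=1$, so $\rho<1$. Probabilities are conditioned on a particle at the origin. We put $L=n^{1/d}$ with $n$ large. Let $r_-$ and $r_+$ be the least and greatest distances from the origin to the boundary of its cell. Every neighbor satisfies $2r_-\le|\mathbf x|\le2r_+$.

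### A. Upper bound

If $r_+\ge R$, some open ball of radius $R$ with the origin on its boundary is empty. It contains one of boundedly many fixed balls $B'$ of radius $R/2$.

Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $\chi_{B'}\mathcal H\chi_{B'}$. By interlacing, the conditional probability that $B'$ is empty is at most $\prod_{j\ge2}(1-\lambda_j)$. The unconditioned count in $B'$ is a sum of independent Bernoulli variables with means $\lambda_j$ [12], so this product is at most the probability of finding at most one point there. In that event, one of two disjoint balls of radius $R/4$ is empty. By (21),

$$\Pr(r_+\ge R)\le Ce^{-cR^{d+1}}.\tag{23}$$

Next we show that for any $A_1,A_2>0$ there is an $\epsilon>0$ such that

$$\Pr\big(\text{some shell }R-\epsilon L\le|\mathbf x|\le R,\ R\le A_1L,\text{ contains }n\text{ points}\big)\le e^{-A_2nL}.\tag{24}$$

It suffices to treat one fixed shell, because boundedly many shells of double thickness cover all cases.

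The conditional correlation functions are at most $\det[H(\mathbf x_i,\mathbf x_j)]$. This is the Gram determinant of the plane waves $e^{i\mathbf k\cdot\mathbf x_i}$ on $|\mathbf k|\le1$. For $\mathbf x=r\boldsymbol\omega$ with $|\boldsymbol\omega|=1$, write

$$e^{i\mathbf k\cdot\mathbf x}=e^{i(r-R)\mathbf k\cdot\boldsymbol\omega}\,e^{iR\mathbf k\cdot\boldsymbol\omega},$$

and keep $j_1$ and $j_2$ terms of the two exponential series. The error is at most

$$\delta=\frac{(\epsilon L)^{j_1}}{j_1!}+e^{\epsilon L}\frac{(A_1L)^{j_2}}{j_2!}.$$

The approximation is a polynomial in $r$ and $\boldsymbol\omega$. As $\mathbf x$ varies, it stays in a space of dimension at most $2j_1(j_1+j_2)^{d-1}$.

Take $j_i=\lceil\beta_iL\rceil$. Choose $\beta_2$ large, then $\beta_1$ small, then $\epsilon\le1$ small, so that this dimension is at most $n/2$ and $\delta\le e^{-(A_2+1)L}$. At least half the eigenvalues of the Gram matrix are then at most $n\delta^2$, and the rest are at most $n$. The determinant is at most $n^n\delta^n$. Integrating over the $n$ positions costs only $e^{O(n\ln n)}$, which proves (24).

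If the cell has $n$ facets, then either $2r_+>\epsilon L$ or $n$ points lie in the ball of radius $\epsilon L$. So (23) and (24) give the upper bound in (5).

### B. A convex set of sites that controls polynomials

By (24), placing the neighbors near a sphere is too costly for a matching lower bound. We construct instead a compact set $Y\subset\mathbb R^d$ with two properties:

- **(a)** For each $\mathbf y\in Y$ there is a unit vector $\boldsymbol\omega$ with $\boldsymbol\omega\cdot(\mathbf y-\mathbf y')\ge c|\mathbf y-\mathbf y'|^2$ for all $\mathbf y'\in Y$.
- **(b)** For any polynomial $Q$ of degree at most $k$, the absolute values of its coefficients sum to at most $C^k\max_Y|Q|$.

By Chebyshev's inequality for polynomials, (b) is equivalent to a bound of the same form for $|Q|$ on any one fixed ball. It says that $Y$ is not pluripolar. Diederich and Fornæss [13] showed that smooth curves can be non-pluripolar, and Klimek [14] showed this for Julia sets. We use a Julia set that lies on a convex curve.

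In two dimensions, let

$$g(x,y)=\big(\Lambda_1(y^2-5y+4),\ \Lambda_2(y-x^2)\big),\qquad U=\{(x,y)\in\mathbb C^2:|x|,|y|\le5\}.$$

The preimages of $(x',y')$ are given by $y=\frac12\big(5\pm\sqrt{9+4x'/\Lambda_1}\big)$ and $x=\pm\sqrt{y-y'/\Lambda_2}$. For large $\Lambda_1,\Lambda_2$, these four branches preserve real points and contract $U$ into small neighborhoods of $(\pm1,1)$ and $(\pm2,4)$. Hence $Y=\bigcap_jg^{-j}(U)$ is real and is the Hausdorff limit of the sets $g^{-j}(0)$.

For (b), let $V_E$ be the Siciak extremal function of a compact set $E$. It satisfies $|Q|\le e^{kV_E}\max_E|Q|$. If a quadratic map of $\mathbb C^2$ has a leading part that vanishes only at the origin, as $g$ does, then $V_{g^{-1}(E)}=\frac12V_E\circ g$ (Theorem 5.3.1 of Ref. [15]). Now $V_U=\ln^+[\max(|x|,|y|)/5]$ obeys $V_U\circ g\le2V_U+C$. Therefore $V_{g^{-j}(U)}\le V_U+C$ for all $j$, and letting $j\to\infty$ gives (b).

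For (a), suppose that $g^{-j}(0)$ lies on a graph $y=\gamma_j(x)$, $|x|\le3$, with $\|\gamma_j-x^2\|_{C^2}\le1$. This holds for $j=0$. Extend $\gamma_j$ to a function supported in $[-4,4]$ whose $C^2$ norm is bounded by an absolute constant. The points of $g^{-j-1}(0)$ satisfy

$$y-\Lambda_2^{-1}\gamma_j\big(\Lambda_1(y^2-5y+4)\big)=x^2 .$$

Fix $\Lambda_1$ and take $\Lambda_2$ large. The left side is then $C^2$-close to $y$, uniformly in $j$, and solving for $y$ gives $\gamma_{j+1}$ with the same bound. By the Arzelà–Ascoli theorem, $Y$ lies on the graph of a $C^1$ function $\gamma$ with $\gamma-x^2/2$ convex. This gives (a).

For $d>2$, use the points $(x,\mathbf w,y+|\mathbf w|^2)$, with $(x,y)$ in the planar set and $\mathbf w\in[-1,1]^{d-2}$. They lie on the graph of the uniformly convex function $\gamma(x)+|\mathbf w|^2$, which gives (a). Applying the planar bound for each $\mathbf w$ gives (b).

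By (b), $Y$ contains $d+1$ affinely independent points $\mathbf y_1^*,\dots,\mathbf y_{d+1}^*$. Translate $Y$ so that their centroid is the origin; then $\mathbf 0\notin Y$ by (a). Let $\iota(\mathbf x)=\mathbf x/|\mathbf x|^2$ and $Z=\iota(Y)$. The set $Z$ also has property (b), because $|\mathbf y|^{2k}Q(\iota(\mathbf y))$ is a polynomial of degree at most $2k$.

### C. Lower bound

With $\mathbf x_0=\mathbf 0$, let $\delta_i$ be the distance in $L^2$ from $H_{\mathbf x_i}$ to the span of $H_{\mathbf x_0},\dots,H_{\mathbf x_{i-1}}$. Then

$$\det[H(\mathbf x_i,\mathbf x_j)]_{0\le i,j\le n}=\rho\prod_{i=1}^n\delta_i^2 .$$

Moreover, $\delta_i\ge|f(\mathbf x_i)|/\|f\|$ for any band-limited $f$ that vanishes at the earlier points. Since $\|H_{\mathbf x}-H_{\mathbf x'}\|\le|\mathbf x-\mathbf x'|$, the quantity $\delta_i$ is 1-Lipschitz in $\mathbf x_i$.

We choose the points successively, in the manner of a Leja sequence. Take $k=\lceil(d!\,(n+1))^{1/d}\rceil$, which is of order $L$. Whatever the earlier points are, counting dimensions gives a nonzero polynomial $Q$ of degree at most $k$ that vanishes at every $\mathbf x_j/L$ with $j<i$. Normalize it by $\max_Z|Q|=1$, and set

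$$f(\mathbf x)=Q(\mathbf x/L)\prod_{a=1}^d\left[\frac{\sin(\beta x_a/L)}{\beta x_a/L}\right]^{k+1}.$$

For a small fixed $\beta$, this function is band-limited, and (b) gives $\|f\|\le e^{CL}$. At the point of $LZ$ where $|Q(\mathbf x/L)|=1$, we have $|f|\ge e^{-CL}$. So there is a constant $C_1$ such that some point of $LZ$ always gives $\delta_i\ge2e^{-C_1L}$.

Put $\tau=e^{-3C_1L}$. Call a sequence admissible if each $\mathbf x_i$ lies within $\tau$ of $LZ$ and has $\delta_i\ge e^{-C_1L}$. For $i\le d+1$ we also require $\mathbf x_i$ to lie within $\tau$ of $L\iota(\mathbf y_i^*)$. These first points are far apart, so their $\delta_i$ tend to $\sqrt\rho$. Every admissible sequence of length less than $n$ can thus be continued by any point of some ball of radius $\tau$. The admissible $n$-tuples therefore have volume at least $e^{-CnL}$.

In an admissible tuple, $|\mathbf x_i-\mathbf x_j|\ge\delta_i\ge e^{-C_1L}$ for $j<i$. The inverted points $L\iota(\mathbf x_i)$ lie within $C\tau$ of $Y$ and are separated by at least $ce^{-C_1L}/L$. Since $\tau\ll e^{-2C_1L}/L^2$, property (a) makes all $n$ of them vertices of their convex hull. This hull contains a fixed ball about the origin.

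The Voronoi cell determined by these points is a dilate of the polar of that hull. It has exactly $n$ facets and radius $O(L)$. For a large fixed $A$, particles outside the ball $B$ of radius $AL$ cannot cut it.

The conditional probability density that $B$ contains exactly the further points $\mathbf x_1,\dots,\mathbf x_n$ is the Janossy density

$$\rho^{-1}E_V(AL)\,\det\big[\langle H_{\mathbf x_i},(1-M)^{-1}H_{\mathbf x_j}\rangle\big]_{0\le i,j\le n}\ \ge\ E_V(AL)\prod_{i=1}^n\delta_i^2 .$$

Integrating over admissible tuples, dividing by $n!$ and using (21), we obtain $p_n\ge e^{-C_0nL}$ for some constant $C_0$. This proves (5).

### D. Shape of the cells and comparison with other processes

Choose $A_1$ so that (23) gives $\Pr(2r_+>A_1L)\le e^{-(C_0+2)nL}$, and apply (24) with $A_2=C_0+2$. Conditioned on having $n$ facets, the cell then satisfies

$$\tfrac12\epsilon\,n^{1/d}\le r_+-r_-\le r_+\le\tfrac12A_1n^{1/d}$$

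with probability at least $1-e^{-nL}$. In particular $r_+/r_-\ge1+\epsilon/A_1$, so these cells stay away from balls centered on their particle. For the planar Poisson process, by contrast, Hilhorst [16] found that $\ln p_n\sim-2n\ln n$ and that many-sided cells become circular.

The argument of Section V.A also applies to the Ginibre process, whose hole probability decays as $e^{-cR^4}$ [12]. Its Gram vectors are proportional to $e^{-|\zeta|^2/2}(\zeta^j/\sqrt{j!})_{j\ge0}$. For $|\zeta|^2\le\epsilon n$ with $\epsilon$ small, they lie within $e^{-cn}$ of the span of the first $\lfloor n/2\rfloor$ coordinates. Hence $p_n\le e^{-cn^2}$ for that process. The tabulated values in Ref. [1] make cells with 8 to 10 sides rarer for the Fermi-sphere process than for Ginibre. By (5), this order must reverse for large $n$.

## VI. CONCLUDING REMARKS

The linear law and the Poisson behavior in high dimensions are the two ends of one scaling function, Eq. (3). The crossover occurs at $k_Fr\sim d^{3/2}$ because the dominant angular momenta lie in a window of width $z/d$ near $\nu=z$. At that radius the window matches the Airy scale $z^{1/3}$. The uniform hole estimate also fixes the order of magnitude of $\ln p_n$ in every dimension.

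Three questions remain. We have not obtained a rate of convergence in (4). We have not shown that $n^{-1-1/d}\ln p_n$ has a limit. Finally, Ref. [1] asked for a differential equation for $G_V$ in higher dimensions. Equations (10) and (19) supply one for $G_V-G_P$, but the question for $G_V$ alone is still open.
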